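\documentclass[letterpaper,10pt,journal,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\let\labelindent\relax \usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\title{Willems' Fundamental Lemma for Multidimensional Systems and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Willems \emph{et al.}'s fundamental lemma, a rank condition on the input guarantees that measured data represent every finite trajectory of a controllable linear system. For systems in several independent variables, such a guarantee has been available for quarter-plane causal models in two dimensions. This paper establishes it for all controllable linear shift-invariant systems in any dimension, without assumptions on causality, boundary values or the shape of the finite data sets. The excitation order $n+L$ is replaced by the Minkowski sum of the window to be represented and a stencil of the system. We will show that, on convex domains, this condition characterizes the inputs that work for every system with a given stencil. We will also determine, up to an additive term independent of the window, how much generic data is needed for all systems of a given order. It follows that the known equivalence of universality and persistency of excitation fails when there are both several inputs and several independent variables.
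\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} fundamental lemma of Willems and coauthors \cite{Willems2005} concerns a controllable linear system of order $n$ whose input is persistently exciting of order $n+L$. It states that the length $L$ windows of the measured trajectory span those of \emph{all} trajectories. Methods for data-driven simulation \cite{Markovsky2008}, predictive control \cite{Coulson2019} and feedback design \cite{DePersis2020} are built on this fact.

For systems that evolve in time only, the excitation condition is well understood. It can be spread over several experiments \cite{vanWaarde2020}, and $n$ can be replaced by the degree of the minimal polynomial of the state matrix \cite{Yu2021}. Moreover, Shakouri, van Waarde and Camlibel \cite{Shakouri2025} proved a converse: an input that is \emph{universal}, meaning that it works for every controllable system of order $n$, must be persistently exciting of order $n+L$. There are also versions in continuous time \cite{Rapisarda2023} and for infinite-dimensional state spaces \cite{Lopez2026}.

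Images, repetitive processes and discretized fields, however, depend on \emph{several} independent variables. Such multidimensional systems have a mature behavioral theory \cite{Oberst1990,Rocha1991,Wood1999}, but much less is known about their representation by data. The closest earlier work is the fundamental lemma of Rapisarda and Zhang \cite{Rapisarda2024} for quarter-plane causal models in two dimensions. To the best of our knowledge, the problem is open for general multidimensional systems, and no converse is known in any dimension above one. The difficulty is that there is no finite-dimensional state. The output depends on boundary values that we cannot choose, and whose number grows with the experiment. Our aim is to solve this problem.

The starting point is the proof of the lemma by van Waarde, De Persis, Camlibel and Tesi \cite{vanWaarde2020}. There, a vector in the left kernel of the data is shifted into the left kernel of a deeper Hankel matrix. The shifts are then combined, using the Cayley-Hamilton theorem, into a vector that acts on the input alone. We shift over a set $\Delta$ of lattice points instead, and use a denominator of the transfer matrix in place of the characteristic polynomial. This gives our first contribution: excitation of order $W+\Delta$ suffices to represent all trajectories on a window $W$.

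Our second contribution concerns necessity. Using Newton polytopes, we construct boundary values that turn any lack of excitation into a false law of the data. This characterizes the universal inputs for a given stencil. We then bound all minors of the transfer matrix, which is the counterpart of fixing the state dimension. For that class we find the analogue of the dimension $mL+n$, and we show that generic inputs can be universal on domains too small to carry any persistently exciting input.

Section~\ref{sec:lemma} contains the multidimensional fundamental lemma, and Section~\ref{sec:universal} treats universal inputs. Applications follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:conclusions}.

\subsection{Notation}

Let $\cR:=\mathbb{R}[z_1^{\pm1},\dots,z_d^{\pm1}]$. This is a Noetherian unique factorization domain whose units are the nonzero multiples of the monomials $z^k$, $k\in\mathbb{Z}^d$. Polynomials are \emph{coprime} if all their common divisors are units. For a matrix $r=\sum_k r_kz^k$ over $\cR$ we put $\supp r:=\{k\mid r_k\neq0\}$ and $\Newt r:=\conv\supp r$. We will use the classical identity
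\begin{equation}\label{eq:newton}
\Newt(fr)=\Newt f+\Newt r,
\end{equation}
valid for every nonzero $f\in\cR$ and nonzero matrix $r$.

The symbols $W$, $\Delta$ and $\Omega$ denote nonempty finite subsets of $\mathbb{Z}^d$. Such a set is \emph{convex} if it contains all lattice points of its convex hull. We write $\cR[W]$ for the polynomials with support in $W$, and
$$
\Omega\ominus W:=\{t\in\mathbb{Z}^d\mid t+W\subseteq\Omega\}.
$$
If $\Omega$ is convex then so is $\Omega\ominus W$, being an intersection of translates of $\Omega$.

For a signal $f:\mathbb{Z}^d\to\mathbb{R}^q$ and a row $r\in\cR^{1\times q}$, let $\langle r,f\rangle:=\sum_k r_kf(k)$. This identifies signals with linear functionals on $\cR^{1\times q}$. The shifts are given by $(\sigma^kf)(t):=f(t+k)$, and $f_W$ is the column obtained by stacking $f(k)$, $k\in W$, in lexicographic order.

Now let $f=(f^1,\dots,f^s)$ be signals measured on the domains $\Omega_1,\dots,\Omega_s$. Their \emph{Hankel matrix} $\cH_W(f)$ has the columns
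$$
f^i_{t+W},\qquad i=1,\dots,s,\quad t\in\Omega_i\ominus W.
$$
We identify $r\in\cR[W]^{1\times q}$ with its row of coefficients, so that the entries of $r\cH_W(f)$ are the numbers $\langle z^tr,f^i\rangle$. The next definition carries the notion of \cite{vanWaarde2020} over to $\mathbb{Z}^d$.

\begin{definition}
The signals $f^1,\dots,f^s$ are \emph{collectively persistently exciting of order $W$} if $\cH_W(f)$ has full row rank.
\end{definition}

\section{The fundamental lemma in the context of multidimensional systems}
\label{sec:lemma}

In this section we give a condition on the input under which the data represent the system. Consider the partial difference equations
\begin{equation}\label{eq:system}
P(\sigma)y=Q(\sigma)u,
\end{equation}
with input $u:\mathbb{Z}^d\to\mathbb{R}^m$ and output $y:\mathbb{Z}^d\to\mathbb{R}^p$. Here $P$ and $Q$ are matrices over $\cR$, the matrix $P$ has full column rank, and $Q=PG$ for a rational matrix $G$, called the \emph{transfer matrix}. Every system of linear partial difference equations with constant coefficients takes this form after a permutation of its variables \cite{Oberst1990}. Note that $P$ need not be square and $G$ need not be causal.

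We assume $m\geq1$ and write $q:=m+p$ and $w:=(u,y)$. Rows $r=\begin{bmatrix}r_u&r_y\end{bmatrix}$ are partitioned accordingly. Let $\B$ be the set of trajectories of \eqref{eq:system} and $\B_W:=\{w_W\mid w\in\B\}$. The module $\cN\subseteq\cR^{1\times q}$ of \emph{laws} is generated by the rows of $\begin{bmatrix}-Q&P\end{bmatrix}$.

We call $\B$ \emph{controllable} if $fr\in\cN$ with $0\neq f\in\cR$ implies $r\in\cN$. This is the usual algebraic form of behavioral controllability \cite{Rocha1991,Wood1999}. We recall some standard facts and include their proof.

\begin{lemma}\label{lem:laws}
Let $\B$ be controllable. For $r\in\cR^{1\times q}$ the following are equivalent:
\begin{enumerate}[label=(\alph*),wide,labelindent=0pt]
\item $r\in\cN$.
\item $\langle r,w\rangle=0$ for all $w\in\B$.
\item $r_u+r_yG=0$.
\end{enumerate}
Moreover, every rational $p\times m$ matrix is the transfer matrix of a controllable system.
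\end{lemma}

\begin{IEEEproof}
The set $\B$ consists of all linear functionals that vanish on $\cN$, so (a) and (b) are equivalent. Since $Q=PG$, (a) implies (c). Assume (c). As $P$ has full column rank, $r_y=vP$ for a rational row $v$, and hence $r=v\begin{bmatrix}-Q&P\end{bmatrix}$. Clearing denominators and using controllability gives (a).

Finally, let $G=N/a$ with $N$ polynomial and $0\neq a\in\cR$. The rows satisfying (c) form a finitely generated module that contains the rows of $\begin{bmatrix}-N&aI\end{bmatrix}$. Its generators define a controllable system \eqref{eq:system} with transfer matrix $G$.
\end{IEEEproof}

We use two bounds on the complexity of a system. In one dimension they correspond to the degrees of the minimal and the characteristic polynomial, respectively.

\begin{definition}
The system has \emph{stencil $\Delta$} if
\begin{equation}\label{eq:fraction}
G=N/a,\qquad 0\neq a\in\cR[\Delta],\quad N\in\cR[\Delta]^{p\times m}.
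\end{equation}
It has \emph{order $\Delta$} if, in addition, $a$ can be chosen such that $a\mu\in\cR[\Delta]$ for every minor $\mu$ of $G$.
\end{definition}

Every system has both properties for some $\Delta$, and they coincide if $m=1$. We can now state the fundamental lemma.

\begin{theorem}\label{thm:lemma}
Let $\B$ be controllable with stencil $\Delta$. Let $w^i=(u^i,y^i)\in\B$ be measured on $\Omega_i$ for $i=1,\dots,s$. Assume that the inputs are collectively persistently exciting of order $W+\Delta$. Then:
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The left kernel of $\cH_W(w)$ equals $\cN\cap\cR[W]^{1\times q}$.
\item The data represent all trajectories on $W$, that is,
\begin{equation}\label{eq:span}
\B_W=\im\cH_W(w).
\end{equation}
\item If $\Delta\subseteq W$, then $G$ is the only rational matrix that satisfies $r_u+r_yG=0$ for all $r$ in the left kernel of $\cH_W(w)$.
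\end{enumerate}
\end{theorem}

For $d=1$, $W=\{0,\dots,L-1\}$ and $\Delta=\{0,\dots,n\}$, statement (ii) recovers the representation results of \cite{Willems2005,vanWaarde2020}. The domains in the theorem are arbitrary, so they may have holes due to missing samples.

Controllability cannot be dropped. Indeed, suppose that $r\notin\cN$ and $fr\in\cN$ for some $f\neq0$. Then $r$ is a law of the controllable system with the same transfer matrix. That system is contained in $\B$ and accepts every input, since none of its nonzero laws has $r_y=0$. Its data violate \eqref{eq:span} for $\B$ whenever $\supp r\subseteq W$.

\begin{IEEEproof}
Every law supported in $W$ lies in the left kernel of $\cH_W(w)$. Conversely, let $r$ be in this left kernel. If $\delta\in\Delta$ and $t\in\Omega_i\ominus(W+\Delta)$, then $t+\delta\in\Omega_i\ominus W$. Therefore the shifted rows $z^\delta r$, $\delta\in\Delta$, all lie in the left kernel of the deeper matrix $\cH_{W+\Delta}(w)$. So does their linear combination $ar$, where $a$ is as in \eqref{eq:fraction}. We have
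\begin{equation}\label{eq:elim}
ar=\begin{bmatrix}\eta&0\end{bmatrix}+r_y\begin{bmatrix}-N&aI\end{bmatrix},
\quad \eta:=ar_u+r_yN.
\end{equation}
The second term is a law by Lemma~\ref{lem:laws}, and both terms are supported in $W+\Delta$. Hence $\eta\,\cH_{W+\Delta}(u)=0$. Persistency of excitation yields $\eta=0$, that is, $r_u+r_yG=0$. By Lemma~\ref{lem:laws} we obtain $r\in\cN$, which proves (i).

By (i) and Lemma~\ref{lem:laws}, the two subspaces in \eqref{eq:span} have the same annihilator. This proves (ii). If $\Delta\subseteq W$, the left kernel contains the rows of $\begin{bmatrix}-N&aI\end{bmatrix}$, and (iii) follows.
\end{IEEEproof}

Measurements on a bounded domain need not extend to a solution on $\mathbb{Z}^d$. In this respect, note that the inclusion $\B_W\subseteq\im\cH_W(w)$ only used the equation $a(\sigma)y^i=N(\sigma)u^i$ at the points of $\Omega_i\ominus\Delta$.

\section{Universal inputs and the converse of the lemma}
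\label{sec:universal}

In this section we ask whether less excitation would suffice. We fix $W$, $\Delta$ and the domains. An \emph{input} is now a tuple $u=(u^1,\dots,u^s)$ of maps $u^i:\Omega_i\to\mathbb{R}^m$, and ``almost every'' refers to Lebesgue measure. We denote the left kernel of $\cH_{W+\Delta}(u)$ by $\cK(u)$, and the number of its columns by
$$
T:=\sum_{i=1}^s|\Omega_i\ominus(W+\Delta)|.
$$
The following notion of universality is adapted from \cite{Shakouri2025}.

\begin{definition}
An input $u$ is \emph{informative} for $\B$ if \eqref{eq:span} holds for all $w^1,\dots,w^s\in\B$ such that the input of $w^i$ equals $u^i$ on $\Omega_i$. It is \emph{universal} for a class of systems if it is informative for each member.
\end{definition}

Given a controllable system and a fraction \eqref{eq:fraction}, define
$$
\cV:=\{ar_u+r_yN\mid r\in\cR[W]^{1\times q}\}\subseteq\cR[W+\Delta]^{1\times m}.
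$$
By Lemma~\ref{lem:laws}, the kernel of $r\mapsto ar_u+r_yN$ is the annihilator of $\B_W$. Thus $\dim\cV=\dim\B_W$.

\begin{lemma}\label{lem:key}
Let $\B$ be controllable and let \eqref{eq:fraction} hold.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item If $\cK(u)\cap\cV=\{0\}$, then $u$ is informative for $\B$.
\item Assume that the domains are convex and $\supp a=\Delta$. If there is a nonzero $\eta\in\cK(u)\cap\cV$ such that $a,\eta_1,\dots,\eta_m$ are coprime, then $u$ is not informative for $\B$.
\end{enumerate}
\end{lemma}

The point of (ii) is that $\eta$ annihilates the input only at positions where $W+\Delta$ fits into a domain. To violate \eqref{eq:span}, we must enforce a false law at the larger set of positions where $W$ fits.

\begin{IEEEproof}
Statement (i) follows from the proof of Theorem~\ref{thm:lemma}, since the row $\eta$ in \eqref{eq:elim} belongs to $\cK(u)\cap\cV$.

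For (ii), write $\eta=ar_u+r_yN$ with $r\in\cR[W]^{1\times q}$. Then $r\notin\cN$. Fix $i$, put $\Theta:=\Omega_i\ominus W$, and consider the real subspaces
$$
\cS:=\cN+\cR[\Theta]\,r,\qquad
\mathcal{U}:=\left\{\begin{bmatrix}g&0\end{bmatrix}\mid g\in\cR[\Omega_i]^{1\times m}\right\}.
$$
We claim that $\langle g,u^i\rangle=0$ whenever $\begin{bmatrix}g&0\end{bmatrix}\in\cS\cap\mathcal{U}$. For such a row there is an $f\in\cR[\Theta]$ with $\begin{bmatrix}g&0\end{bmatrix}-fr\in\cN$. By Lemma~\ref{lem:laws}, this means that $ag=f\eta$. Coprimeness gives $f=ha$ and $g=h\eta$ for some $h\in\cR$. We may assume $h\neq0$. By \eqref{eq:newton},
$$
\Newt h+\conv\Delta=\Newt f\subseteq\conv\Theta.
$$
Since $\Theta$ is convex, every $t\in\supp h$ satisfies $t+\Delta\subseteq\Theta$, that is, $t\in\Omega_i\ominus(W+\Delta)$. As $\eta\in\cK(u)$, we find
$$
\langle g,u^i\rangle=\sum_t h_t\langle z^t\eta,u^i\rangle=0,
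$$
which proves the claim.

Consequently, there is a linear functional on $\cS+\mathcal{U}$ that vanishes on $\cS$ and is given by $u^i$ on $\mathcal{U}$. Extend it to $\cR^{1\times q}$ and call the resulting signal $w^i$. Then $w^i\in\B$, its input equals $u^i$ on $\Omega_i$, and $\langle z^tr,w^i\rangle=0$ for all $t\in\Theta$. Doing this for each $i$ gives $r\cH_W(w)=0$. Since $r$ does not annihilate $\B_W$, \eqref{eq:span} fails.
\end{IEEEproof}

This leads to the converse of the fundamental lemma.

\begin{theorem}\label{thm:converse}
Let the domains be convex and let $p\geq m|\Delta|$. An input is universal for the controllable systems with $m$ inputs, $p$ outputs and stencil $\Delta$ if and only if it is collectively persistently exciting of order $W+\Delta$.
\end{theorem}

In particular, on convex domains the hypothesis of Theorem~\ref{thm:lemma} is the weakest condition on the input that works for every number of outputs.

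\begin{IEEEproof}
Sufficiency is Theorem~\ref{thm:lemma}. For necessity, let $0\neq\eta\in\cK(u)$ and fix a nonzero entry of $\eta$. Up to units, it has finitely many irreducible factors. The multiples of each factor in $\cR[\Delta]$ form a proper subspace, because monomials are units. A real vector space is not a finite union of proper subspaces. Hence there is an $a$ with $\supp a=\Delta$ that is divisible by none of these factors.

Let $N$ be obtained by stacking the blocks $z^\delta I_m$, $\delta\in\Delta$, and $p-m|\Delta|$ zero rows. The controllable system with transfer matrix $N/a$ has stencil $\Delta$ and satisfies $\cV=\cR[W+\Delta]^{1\times m}$. By Lemma~\ref{lem:key}(ii), $u$ is not informative for it.
\end{IEEEproof}

Next, we count the required data. The following lemma uses sums of exponentials, a device familiar from the study of catalecticant matrices \cite{Iarrobino1999}.

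\begin{lemma}\label{lem:generic}
Let $\cS$ be a real subspace of $\cR[W+\Delta]^{1\times m}$. Almost every input satisfies
$$
\dim(\cK(u)\cap\cS)=\max\{0,\dim\cS-T\}.
$$
\end{lemma}

\begin{IEEEproof}
Let $k:=\min\{\dim\cS,T\}$. Minors depend polynomially on $u$, so it suffices to find one input for which $\eta\mapsto\eta\,\cH_{W+\Delta}(u)$ has rank $k$ on $\cS$. Take $u^i(t)=\sum_{j=1}^kc_{ij}\lambda_j^tv_j$, where $c_{ij}\in\mathbb{R}$, $v_j\in\mathbb{R}^m$ and $\lambda_j\in(\mathbb{R}\setminus\{0\})^d$. Then
$$
\langle z^t\eta,u^i\rangle=\sum_{j=1}^k\big(\eta(\lambda_j)v_j\big)\big(c_{ij}\lambda_j^t\big).
$$
This factors the map into a $\dim\cS\times k$ matrix and a $k\times T$ matrix. The functions $(\lambda,v)\mapsto\eta(\lambda)v$, with $\eta$ in a basis of $\cS$, are linearly independent. So are the $T$ functions $(\lambda,c)\mapsto c_i\lambda^t$. Each factor therefore has rank $k$ for some, and hence for almost every, choice of the parameters. If both have rank $k$, so does their product.
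\end{IEEEproof}

Taking the whole space for $\cS$, we see that the inputs of Theorem~\ref{thm:converse} exist if and only if
\begin{equation}\label{eq:count}
T\geq m|W+\Delta|.
\end{equation}
For systems of a given \emph{order}, a different quantity appears.

\begin{theorem}\label{thm:order}
Let $W$, $\Delta$ and the domains be convex, and let $p\geq|\Delta|$. Consider the class of controllable systems with $m$ inputs, $p$ outputs and order $\Delta$. Define
$$
\nu:=(m-1)|W|+|W+\Delta|,\qquad \kappa:=(mp+1)|\Delta|.
$$
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The maximum of $\dim\B_W$ over the class equals $\nu$.
\item If $T\geq\nu+\kappa$, then almost every input is universal.
\item If $T<\nu$, then almost no input is universal.
\end{enumerate}
\end{theorem}

For $d=1$ we have $\nu=mL+n$. By \cite{Shakouri2025}, universality then requires $T\geq m(L+n)$, so some additive term is needed in (ii).

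For $d\geq2$ and $m\geq2$, the theorem shows that the converse of \cite{Shakouri2025} does not extend to systems of a given order. To see this, let $\Delta$ be a box with more than one point and let $W$ be a cube with $L$ points per side. Then
$$
m|W+\Delta|-\nu\geq(m-1)L^{d-1},
$$
which exceeds $\kappa$ for large $L$. Lengthen the box $W+\Delta$ in one direction to a domain with $T=\nu+\kappa$. On this domain almost every input is universal, while by \eqref{eq:count} \emph{no} input is persistently exciting of order $W+\Delta$. For $m=1$, in contrast, the two properties are equivalent in every dimension by Theorem~\ref{thm:converse}.

The proof of (i) adapts the classical device of reducing a vector bundle to its determinant by means of generic sections.

\begin{IEEEproof}
We first prove that $\dim\B_W\leq\nu$. Let $M:=\begin{bmatrix}I&G^\top\end{bmatrix}^\top$. For a matrix $F$ with rows $f_1,\dots,f_m\in\cR^{1\times q}$, the Cauchy-Binet formula gives
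\begin{equation}\label{eq:bracket}
[f_1,\dots,f_m]:=a\det(FM)=\sum_J\mu_J\det F_J.
\end{equation}
Here $J$ runs over the $m$-element subsets of $\{1,\dots,q\}$, and $\mu_J:=a\det M_J\in\cR[\Delta]$. Note that $a$ is one of the $\mu_J$. Let $\gamma$ be their greatest common divisor, normalized such that $0\in\supp\gamma$. By \eqref{eq:newton} and convexity, $\mu_J/\gamma\in\cR[\Delta]$. After replacing $a$ by $a/\gamma$, we may thus assume that the $\mu_J$ are coprime. Let $\Pi$ be the convex hull of the union of their supports.

We claim that there are constant rows $f_1,\dots,f_{m-1}\in\mathbb{R}^{1\times q}$ such that the vector $b$ given by
$$
b_j:=[f_1,\dots,f_{m-1},e_j],\qquad j=1,\dots,q,
$$
has coprime entries and $\Newt b=\Pi$, where $e_j$ is the $j$th unit row. For $m=1$ the entries of $b$ are the $\mu_J$, so let $m\geq2$. At each vertex $v$ of $\Pi$, the coefficient of $z^v$ in \eqref{eq:bracket} is a nonzero multilinear form on constant rows. Therefore $\Newt b=\Pi$ for almost every $f=(f_1,\dots,f_{m-1})$.

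For coprimeness we work in $(\mathbb{C}\setminus\{0\})^d$. The common zero set $Z$ of the $\mu_J$ has dimension at most $d-2$. For $z\notin Z$, the numbers $\mu_J(z)$ satisfy the Pl\"ucker relations and are not all zero. They are thus the maximal minors of a matrix $M_z\in\mathbb{C}^{q\times m}$ of rank $m$. Now $b(z)=0$ if and only if the $(m-1)\times m$ matrix with rows $f_iM_z$ is rank deficient. For fixed $z$, this is a condition of codimension two on $f\in\mathbb{C}^{(m-1)\times q}$. The set
$$
\{(z,f)\mid z\notin Z,\ b(z)=0\}
$$
therefore has dimension $d+(m-1)q-2$. By the theorem on the dimension of fibers, the zero set of $b$ has dimension at most $d-2$ for all $f$ outside a proper algebraic set, and so for almost every real $f$. A common divisor that is not a unit would vanish on a set of dimension $d-1$. This proves the claim.

The space $\{rM\mid r\in\cR[W]^{1\times q}\}$ has dimension $\dim\B_W$. We map it linearly into $\cR[W+\Delta]$ by
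$$
rM\mapsto[f_1,\dots,f_{m-1},r].
$$
Let $rM$ be in the kernel. Since $b\neq0$, the rows $f_iM$ are independent over the rational functions, so $rM=\sum_{i=1}^{m-1}g_if_iM$ with rational $g_i$. Substituting $r$ for $f_i$ yields
$$
g_ib_j=[f_1,\dots,f_{i-1},r,f_{i+1},\dots,f_{m-1},e_j].
$$
Thus $g_ib$ is polynomial with support in $\conv W+\Pi$. Coprimeness of the $b_j$ implies $g_i\in\cR$. If $g_i\neq0$, then \eqref{eq:newton} gives $\Newt g_i+\Pi\subseteq\conv W+\Pi$. Comparing support functions, we obtain $\Newt g_i\subseteq\conv W$, and so $g_i\in\cR[W]$. The kernel hence has dimension at most $(m-1)|W|$, and $\dim\B_W\leq\nu$.

To attain the bound, take any $a$ with $\supp a=\Delta$. Let the first column of $N$ list the monomials $z^\delta$, $\delta\in\Delta$, and let all other entries be zero. The controllable system with transfer matrix $N/a$ has order $\Delta$, and
\begin{equation}\label{eq:extremal}
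\cV=\cR[W+\Delta]\times\big(a\cR[W]\big)^{m-1}.
\end{equation}
This space has dimension $\nu$, which proves (i).

Next, we prove (ii). Consider the triples $(a,N,\eta)$ such that $a$ and $N$ are supported in $\Delta$, the corresponding space $\cV$ has dimension at most $\nu$, and $\eta\in\cV$ has unit norm. The pair $(a,N)$ has $\kappa$ coefficients, so these triples form a semialgebraic set of dimension at most $\kappa+\nu-1$. For $\eta\neq0$ the shifts $z^t\eta$ are linearly independent. The condition $\eta\in\cK(u)$ therefore consists of $T$ independent linear equations in $u$. If $T\geq\nu+\kappa$, the set of all $(a,N,\eta,u)$ with $\eta\in\cK(u)$ has smaller dimension than the space of inputs. Its projection onto that space has measure zero. By (i) and Lemma~\ref{lem:key}(i), every input outside the projection is universal.

Finally, let $T<\nu$ and consider the system of \eqref{eq:extremal}. For each irreducible factor $\pi$ of $a$, let $\cV_\pi$ consist of the rows in $\cV$ that are divisible by $\pi$. This is a proper subspace, since $\cV$ contains a row whose first entry is a monomial. By Lemma~\ref{lem:generic}, almost every input satisfies
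$$
\dim(\cK(u)\cap\cV)=\nu-T,\qquad \dim(\cK(u)\cap\cV_\pi)<\nu-T
$$
for all $\pi$. For such an input, some nonzero $\eta\in\cK(u)\cap\cV$ lies in none of the finitely many spaces $\cV_\pi$. Lemma~\ref{lem:key}(ii) now proves (iii).
\end{IEEEproof}

\section{Examples of application}
\label{sec:examples}

\subsection{State-space systems in $d$ dimensions}

Consider the Roesser model \cite{Roesser1975}
$$
\Lambda(\sigma)x=Ax+Bu,\qquad y=Cx+Du,
$$
where $\Lambda(z):=\diag(z_1I_{n_1},\dots,z_dI_{n_d})$. Assume that the maximal minors of $R:=\begin{bmatrix}-B&\Lambda-A\end{bmatrix}$ are coprime. If $fr=vR$ with $f\neq0$, then by Cramer's rule $f$ divides the product of $v$ with each of these minors. Hence $f$ divides $v$, and the system with outputs $(x,y)$ is controllable. By Lemma~\ref{lem:laws} and extension of functionals, its $(u,y)$ trajectories form the controllable system with $G=D+C(\Lambda-A)^{-1}B$.

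Take $a:=\det(\Lambda-A)$. By the Schur complement formula, the product of $a$ with a minor of $G$ is, up to sign, a minor of
$$
\begin{bmatrix}\Lambda-A&-B\\ C&D\end{bmatrix}.
$$
It has degree at most $n_k$ in $z_k$, so the system has order $\Delta=\prod_k\{0,\dots,n_k\}$. By Theorem~\ref{thm:lemma}, all trajectories on a box of size $L_1\times\dots\times L_d$ are represented if the input is persistently exciting with respect to a box of size
$$
(n_1+L_1)\times\dots\times(n_d+L_d).
$$

\subsection{Identification of a noncausal system}

Consider the discrete Poisson equation $a(\sigma)y=u$, where
$$
a=z_1+z_1^{-1}+z_2+z_2^{-1}-4.
$$
This system is controllable, but not quarter-plane causal. Let $D_k:=\{t\in\mathbb{Z}^2\mid|t_1|+|t_2|\leq k\}$ and take $W=\Delta=D_1$, so that $W+\Delta=D_2$.

We apply a unit point source at the origin and measure on the $41$ points of $D_4$. The matrix $\cH_{D_2}(u)$ is a $13\times13$ permutation matrix, so the input is persistently exciting of order $D_2$. By \eqref{eq:newton}, the laws supported in $D_1$ are the real multiples of $\begin{bmatrix}-1&a\end{bmatrix}$. Theorem~\ref{thm:lemma} and the remark after its proof show that the $10\times25$ matrix $\cH_{D_1}(w)$ has rank $9$ for \emph{all} boundary values. Its left kernel returns the equation.

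\subsection{Partial differential equations}

Replace $\cR$ by $\mathbb{R}[z_1,\dots,z_d]$ and shifts by partial derivatives, and consider smooth solutions on a nonempty open set $X\subseteq\mathbb{R}^d$. Controllability is defined by the same algebraic condition \cite{Pillai1998}, and the equivalence of (a) and (c) in Lemma~\ref{lem:laws} is unchanged. Let $W$ and $\Delta$ be finite sets of multi-indices, and let $w=(u,y)$ solve a controllable system with stencil $\Delta$. Assume that the functions
$$
\partial^\alpha u_j,\qquad \alpha\in W+\Delta,\quad j=1,\dots,m,
$$
are linearly independent on $X$. Then every jet $(\partial^\alpha\bar w(\bar x))_{\alpha\in W}$ of every solution $\bar w$ is a linear combination of the measured jets $(\partial^\alpha w(x))_{\alpha\in W}$, $x\in X$.

Indeed, a row $r$ that annihilates the measured jets satisfies $r(\partial)w=0$ on $X$. Applying $a(\partial)$ and using \eqref{eq:elim} gives $\eta(\partial)u=0$. Hence $\eta=0$, so $r$ is a law and annihilates the jets of all solutions. This is a counterpart in several variables of the continuous-time lemma of \cite{Rapisarda2023}.

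\section{Conclusions}
\label{sec:conclusions}

We have extended Willems \emph{et al.}'s fundamental lemma to all controllable linear shift-invariant systems on $\mathbb{Z}^d$. Excitation of order $W+\Delta$ guarantees that finitely many samples represent every trajectory on $W$, regardless of the boundary values. On convex domains, and with at least $m|\Delta|$ outputs, this condition is also necessary for universality over the systems with stencil $\Delta$. For systems of order $\Delta$, the number of windows at which generic inputs become universal is $(m-1)|W|+|W+\Delta|$, up to an additive term independent of $W$. We have not determined the exact value of this term, nor the universal inputs for systems with few outputs.

\end{document}
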